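# A short proof of the Generalized Generating Hypothesis for ghost ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Estrada, Fu, Herzog and Odabaşı proved that the $\lambda$-th inductive power of the ghost ideal of a set $\mathcal S$ of $\lambda$-presentable objects consists of the maps that factor through $\mathcal S^\perp$. They work in a locally $\lambda$-presentable Grothendieck category and assume that ${}^\perp(\mathcal S^\perp)$ contains a generating set. We give a one-page proof that needs neither local $\lambda$-presentability nor the generating set. The required object of $\mathcal S^\perp$ is written down explicitly inside a product of injectives. We also extend the theorem to exact categories and show that the exponent $\lambda$ is optimal.

## 1. Introduction

Let $\mathcal S$ be a class of objects in a Grothendieck category, and write $\operatorname{Ext}=\operatorname{Ext}^1$. A morphism $f$ is an *$\mathcal S$-ghost* if $\operatorname{Ext}(S,f)=0$ for all $S\in\mathcal S$. The ghosts form an ideal $\mathfrak g_{\mathcal S}$. Put
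$$\mathcal S^\perp=\{M:\operatorname{Ext}(S,M)=0\text{ for all }S\in\mathcal S\},$$
and define left orthogonal classes dually. The morphisms that factor through an object of $\mathcal S^\perp$ form an ideal $\langle\mathcal S^\perp\rangle$, since $\mathcal S^\perp$ is closed under finite direct sums.

For an ordinal $\mu>0$, consider direct systems $(x_{\beta\alpha}\colon X_\alpha\to X_\beta)_{\alpha\le\beta\le\mu}$ such that

- every $x_{\alpha+1,\alpha}$ is a ghost, and
- $X_\beta=\varinjlim_{\alpha<\beta}X_\alpha$ for every limit ordinal $\beta\le\mu$.

The map $x_{\mu0}$ is called a *$\mu$-composite of ghosts*. The *inductive power* $\mathfrak g_{\mathcal S}^{(\mu)}$ is the ideal generated by these maps [EFHO, §5.2]. The *Generalized $\mu$-Generating Hypothesis* is the equality $\mathfrak g_{\mathcal S}^{(\mu)}=\langle\mathcal S^\perp\rangle$.

For an infinite regular cardinal $\lambda$, an object $S$ is *$\lambda$-presentable* if $\operatorname{Hom}(S,-)$ preserves $\lambda$-directed colimits. In particular, it then preserves colimits of *$\lambda$-chains*, that is, of direct systems indexed by $\{\alpha:\alpha<\lambda\}$.

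**Theorem 1.** *Let $\mathcal A$ be a Grothendieck category, $\lambda$ an infinite regular cardinal, and $\mathcal S$ any class of $\lambda$-presentable objects of $\mathcal A$. Then*
$$\mathfrak g_{\mathcal S}^{(\lambda)}=\langle\mathcal S^\perp\rangle .$$

### Previous work

The best previous result is the main theorem of Estrada, Fu, Herzog and Odabaşı [EFHO, Theorem 7.5]. It is Theorem 1 under the additional assumptions that $\mathcal A$ is locally $\lambda$-presentable, that $\mathcal S$ is a set, and that ${}^\perp(\mathcal S^\perp)$ contains a generating set. Their proof, the only one I know of, combines four ingredients:

1. the Ideal Eklof Lemma and the construction of special preenvelopes for inductive powers [EFHO, §§3–6];
2. the description of ${}^\perp(\mathcal S^\perp)$ as the summands of $\mathcal S$-filtered objects, and the completeness of the associated cotorsion pair, which rest on the small object argument (see [G]);
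3. the bound of Enochs [E] and Šťovíček [Š1] on lengths of filtrations, proved in [Š1] using the generalized Hill Lemma;
4. the passage from complete cotorsion pairs to ideal cotorsion pairs [FGHT, Theorem 28].

### What is new

The proof in Section 2 uses none of these ingredients and involves no transfinite induction. It uses only the long exact sequence for $\operatorname{Ext}$ and the fact that a Grothendieck category has products, enough injectives and exact direct limits [St, Chapters V and X].

The idea is to add an injective summand to each $X_\alpha$ so that the system becomes a chain of subobjects of a single injective object. This leaves the Ext groups unchanged. Every extension of $S\in\mathcal S$ by the union of the new chain comes from some stage, so the next ghost kills it.

Making a map monic by adding an injective summand is the familiar mapping cylinder device. The good behaviour of $\operatorname{Ext}(S,-)$ on directed unions is also known for finitely presented $S$: see Breaz [Br], Breaz–Žemlička [BZ], and compare [Š2, Lemma B.1]. We prove the case we need in Step 3. The new observation is that these two devices suffice for the theorem.

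Sections 3 and 4 are complements and are not used in the proof. They give the extension to exact categories and the optimality of $\lambda$.

## 2. Proof of Theorem 1

If $M\in\mathcal S^\perp$, then $1_M$ is a ghost, and the constant system shows that it is a $\lambda$-composite of ghosts. Hence $\langle\mathcal S^\perp\rangle\subseteq\mathfrak g^{(\lambda)}_{\mathcal S}$.

For the converse, let $(X_\alpha,x_{\beta\alpha})_{\alpha\le\beta\le\lambda}$ be a direct system in which every $x_{\alpha+1,\alpha}$ is a ghost. Since $\langle\mathcal S^\perp\rangle$ is an ideal, it suffices to factor $x_{\lambda0}$ through an object of $\mathcal S^\perp$.

**Step 1: a chain of subobjects.** For each $\beta<\lambda$, choose a monomorphism $e_\beta\colon X_\beta\to E_\beta$ with $E_\beta$ injective. Form the injective object $E=\prod_{\beta<\lambda}E_\beta$. For $\alpha<\lambda$ it decomposes as
$$E=E_{<\alpha}\oplus E_{\ge\alpha},$$
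where the summands are the products over $\beta<\alpha$ and over $\alpha\le\beta<\lambda$. The map
$$u_\alpha=(e_\beta x_{\beta\alpha})_{\alpha\le\beta<\lambda}\colon X_\alpha\longrightarrow E_{\ge\alpha}\subseteq E$$
is monic, because its $\alpha$-component is $e_\alpha$. Put
$$Y_\alpha=E_{<\alpha}\oplus u_\alpha(X_\alpha)\subseteq E .$$
Let $p_\alpha\colon Y_\alpha\to X_\alpha$ be the projection, so that $p_\alpha$ vanishes on $E_{<\alpha}$ and $p_\alpha u_\alpha=1$.

Let $\alpha\le\gamma<\lambda$. The maps $u_\alpha$ and $u_\gamma x_{\gamma\alpha}$ have the same $\beta$-component for every $\beta\ge\gamma$, so their difference has image in $E_{<\gamma}$. Since also $E_{<\alpha}\subseteq E_{<\gamma}$, we get
$$Y_\alpha\subseteq Y_\gamma\qquad\text{and}\qquad p_\gamma|_{Y_\alpha}=x_{\gamma\alpha}\,p_\alpha. \tag{1}$$

Each $\operatorname{Ext}(S,p_\gamma)$ is an isomorphism, because $E_{<\gamma}$ is injective. Taking $\gamma=\alpha+1$ in (1) therefore shows that *each inclusion $Y_\alpha\subseteq Y_{\alpha+1}$ is a ghost.*

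**Step 2: the factorization.** Let $Y=\bigcup_{\alpha<\lambda}Y_\alpha\subseteq E$. Exactness of direct limits gives
$$Y=\varinjlim Y_\alpha,\qquad E/Y=\varinjlim E/Y_\alpha. \tag{2}$$
By (1), the maps $x_{\lambda\alpha}p_\alpha\colon Y_\alpha\to X_\lambda$ are compatible, so they induce a map $p\colon Y\to X_\lambda$. The composite
$$X_0\xrightarrow{\ u_0\ }Y\xrightarrow{\ p\ }X_\lambda$$
is $x_{\lambda0}p_0u_0=x_{\lambda0}$.

**Step 3: $Y$ lies in $\mathcal S^\perp$.** Let $S\in\mathcal S$ and $\xi\in\operatorname{Ext}(S,Y)$. For each $\alpha<\lambda$, the connecting maps form a commutative square
$$\begin{array}{ccc}
\operatorname{Hom}(S,E/Y_\alpha)&\longrightarrow&\operatorname{Ext}(S,Y_\alpha)\\
\downarrow&&\downarrow\\
\operatorname{Hom}(S,E/Y)&\longrightarrow&\operatorname{Ext}(S,Y).
\end{array}$$
The bottom map is onto because $E$ is injective, so $\xi$ comes from some $f\colon S\to E/Y$. By (2) and the $\lambda$-presentability of $S$, the map $f$ lifts to $E/Y_\alpha$ for some $\alpha<\lambda$. For this $\alpha$, the class $\xi$ lies in the image of the right-hand map. That map is zero, since $Y_\alpha\subseteq Y$ factors through the ghost $Y_\alpha\subseteq Y_{\alpha+1}$. Hence $\xi=0$. $\qquad\blacksquare$

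## 3. Exact categories

The definitions of Section 1 make sense in any exact category, which is the generality in which [EFHO] formulates the hypothesis. The proof carries over with one adjustment, which removes the need for exact direct limits.

**Theorem 2.** *Let $\lambda$ be an infinite regular cardinal. Let $\mathcal A$ be an exact category with enough injectives, products, and colimits of $\lambda$-chains. If $\operatorname{Hom}(S,-)$ preserves colimits of $\lambda$-chains for every $S\in\mathcal S$, then $\mathfrak g^{(\lambda)}_{\mathcal S}=\langle\mathcal S^\perp\rangle$.*

*Proof.* Every idempotent $e$ splits in $\mathcal A$, because the colimit of the $\lambda$-chain with transition map $e$ for all $\alpha<\beta$ is a coequalizer of $e$ and $1$. In an exact category with split idempotents, $f$ is an inflation whenever some composite $gf$ is one [Bü, dual of Proposition 7.6].

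In Step 1, choose the $e_\beta$ to be inflations, and put $Y_\alpha=E_{<\alpha}\oplus X_\alpha$, with the monomorphism $1\oplus u_\alpha$ into $E$. Relation (1) holds as before, so the $Y_\alpha$ form a chain whose successor maps are ghosts. Define $Y=\varinjlim Y_\alpha$. Then $x_{\lambda0}$ factors through $Y$ as in Step 2.

The induced map $Y\to E$ need not be monic. However, the composite
$$Y_\alpha\to Y\to E\to E_{<\alpha}\oplus E_\alpha$$
is the inflation $1\oplus e_\alpha$, so $Y_\alpha\to Y$ is an inflation. Choose an inflation $Y\to I$ with $I$ injective. Then all the maps $Y_\alpha\to I$ are inflations, and $I/Y=\varinjlim I/Y_\alpha$ because cokernels commute with colimits. Step 3 now applies with $I$ in place of $E$. The inclusion $\langle\mathcal S^\perp\rangle\subseteq\mathfrak g^{(\lambda)}_{\mathcal S}$ is proved as before. $\blacksquare$

## 4. Two examples

Fix a field $k$. We first show that the exponent cannot be lowered, even under all the hypotheses of [EFHO].

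**Proposition 3.** *For every infinite regular cardinal $\lambda$, there are a Grothendieck category with finitely presented projective generators and a set $\mathcal S$ of $\lambda$-presentable objects such that $\mathfrak g^{(\mu)}_{\mathcal S}\ne\langle\mathcal S^\perp\rangle$ for all ordinals $0<\mu<\lambda$.*

*Proof.* Take the category of contravariant functors from the ordered set $\lambda$ to $k$-vector spaces. For $\delta\le\lambda$, let $U_\delta$ have value $k$ at each $\beta<\delta$ and $0$ elsewhere, with identity maps between the copies of $k$. The $U_\delta$ form a continuous increasing chain, and
$$\operatorname{Hom}(U_{\beta+1},M)\cong M(\beta),\qquad \operatorname{Hom}(M,U_\lambda)\cong\operatorname{Hom}_k(M(0),k).$$
So the $U_{\beta+1}$ are finitely presented projective generators, and $U_\lambda$ is injective.

Let $\mathcal S$ consist of the simple objects $S_\beta=U_{\beta+1}/U_\beta$ for $\beta<\lambda$. Each is $\lambda$-presentable, being the cokernel of $\bigoplus_{\gamma<\beta}U_{\gamma+1}\to U_{\beta+1}$.

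For $\delta<\lambda$, the only simple subobject of $U_\lambda/U_\delta$ is $S_\delta$. The group $\operatorname{Ext}(S_\beta,U_\delta)$ is a quotient of $\operatorname{Hom}(S_\beta,U_\lambda/U_\delta)$, so it vanishes unless $\beta=\delta$. Hence every inclusion $U_\delta\subseteq U_{\delta+1}$ is a ghost. Given $0<\mu<\lambda$, the inclusion $\iota\colon U_1\to U_{1+\mu}$ is therefore a $\mu$-composite of ghosts.

Suppose that $\iota$ factors through some $M\in\mathcal S^\perp$. The map $U_1\to M$ extends along the chain to $U_\lambda$: use $\operatorname{Ext}(S_\beta,M)=0$ at successor steps and take unions at limits. So $\iota$ extends to a map $U_\lambda\to U_{1+\mu}$. This map is the identity at $0$ and is zero at $1+\mu<\lambda$. That contradicts naturality, since $U_\lambda(1+\mu)\to U_\lambda(0)$ is the identity. $\blacksquare$

The second example explains why Step 1 is needed: the colimit $X_\lambda$ itself need not lie in $\mathcal S^\perp$.

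**Example 4.** Let $R=k[v_0,v_1,\dots]/(v_iv_j: i,j\ge0)$, and let $\mathcal S$ consist of the finitely presented module $S=R/Rv_0$. Since $Rv_0\cong k$, we have
$$\operatorname{Ext}(S,M)\cong\operatorname{soc}(M)/v_0M.$$
For $n\ge0$, let $X_n$ have $k$-basis $\{a\}\cup\{b_j,c_j:j>n\}$. Set $v_ja=b_j=v_0c_j$ for $j>n$, and let all other products of a variable with a basis vector be zero. Both $\operatorname{soc}(X_n)$ and $v_0X_n$ are spanned by the $b_j$, so $X_n\in\mathcal S^\perp$. Thus the quotient maps $X_n\to X_n/Rc_{n+1}=X_{n+1}$ are ghosts. The colimit of this chain is $k$, and $\operatorname{Ext}(S,k)\cong k\ne0$.
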